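\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\germ}{\mathcal{G}}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A short proof of well-posedness at a traffic junction]
{A short proof of well-posedness for the\\ vanishing viscosity solver at a traffic junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andreianov, Coclite and Donadello proved that the Cauchy problem for scalar conservation laws on a junction of $m$ incoming and $n$ outgoing roads is well posed in a class of admissible solutions, and that these solutions are the vanishing viscosity limits. We give a short proof of both facts, without assuming bell-shaped or genuinely nonlinear fluxes. The analysis of the junction is reduced to one inequality and one identity for Godunov fluxes, and all the estimates needed for the limit follow from a single parabolic Kato inequality. No Riemann solver, numerical scheme or compensated compactness is used.
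\end{abstract}

\maketitle

\section{Introduction}

Let $N=m+n$ roads meet at $x=0$. The first $m$ are incoming and are parametrized by $x<0$; the others are outgoing and are parametrized by $x>0$. The density $\rho_h\in[0,R]$ on the $h$-th road obeys
\begin{equation}\label{eq:basic}
 \rho_{h,t}+f_h(\rho_h)_x=0,\qquad h=1,\dots,N.
\end{equation}
Our only assumption is
\begin{itemize}
\item[\textbf{(H)}] each $f_h$ is $L$-Lipschitz on $[0,R]$, vanishes at $0$ and $R$, and is not constant on any non-trivial interval.
\end{itemize}

Coclite and Garavello \cite{CG} regularized \eqref{eq:basic} by adding viscosity, with continuity of the density and conservation of mass at the junction, and obtained convergent subsequences by compensated compactness. Andreianov, Coclite and Donadello \cite{ACD} characterized the limits and proved well-posedness \cite[Theorems 3.1 and 4.1]{ACD}. Their fluxes are bell-shaped and affine on no interval, so they satisfy \textbf{(H)}. They study the monotonicity of a Riemann solver at the junction, prove existence through a Godunov scheme, and treat the viscous limit by a second argument which rests on the compactness results of \cite{CG}. The later works \cite{FMR,MFR,Towers} also construct solutions by finite volume schemes.

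We reprove both theorems, together with the equivalence of the three notions of solution used in \cite{ACD}. The simplifications are the following.
\begin{itemize}
\item To compare two stationary states, we order their two junction values. Dissipativity then holds road by road (Lemma~\ref{lem:diss}), and no study of the junction flux is needed.
\item To each possible vector of traces we attach one explicit stationary state, which has a viscous profile and measures exactly the failure of the junction condition (Lemma~\ref{lem:test}). This replaces the solution of the Riemann problem, the maximality of the germ, and the reduction to states with a profile, which in \cite{ACD} uses the bell shape.
\item A bound on the time derivative of a viscous solution is a bound on the variation of its \emph{total} flux. Kato's inequality turns it into a local $BV$ bound (Lemma~\ref{lem:est}). Compactness is therefore elementary, and one passage to the limit proves both theorems.
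\end{itemize}

\begin{remark}
The framework is borrowed from the theory of discontinuous fluxes. Uniqueness through dissipative germs comes from \cite{AKR}, adapted entropies from \cite{AP}, and the description of the germ by Godunov fluxes from \cite{AC,ACD}, see also \cite{Diehl}. Limits are identified by comparison with viscous profiles in \cite{AKRvv,AM,ACD}. The sign computation behind \eqref{eq:identity} appears, for the traces of a Riemann solution, in the proof of \cite[Lemma 2.8]{ACD}. The time estimate in Lemma~\ref{lem:est} is as in \cite{CG}, and the idea of deducing from such an estimate a $BV$ bound away from an interface is due, for difference schemes, to \cite{BGKT}. For two-sided interfaces in several dimensions, genuine nonlinearity has recently been removed by different methods in \cite{Mitrovic}.
\end{remark}

\subsection{Preliminaries}

\subsubsection{Orientation and notation}
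We orient all roads away from the junction. For $x>0$, put
\[
 u_h(t,x)=\rho_h(t,-x),\quad g_h=-f_h\quad (h\le m),\qquad
 u_h=\rho_h,\quad g_h=f_h\quad (h>m).
\]
Then \eqref{eq:basic} reads $u_t+g(u)_x=0$ on the union $\Gamma$ of $N$ copies of $\R_+$. Functions on $\Gamma$ are $N$-tuples, operations on them are componentwise, and $\int_\Gamma v=\sum_h\int_0^\infty v_h\,dx$. A vector $k\in[0,R]^N$ is also viewed as a function, constant on each road. We write $\|\cdot\|_p$ for the norm of $L^p(\Gamma)$; the subscript ``loc'' refers to all bounded sets, including those which reach the junction. The entropy fluxes
\[
 q_h(s,s')=\sign(s-s')\bigl(g_h(s)-g_h(s')\bigr),\qquad Q(a,b)=\sum_h q_h(a_h,b_h)
\]
are Lipschitz continuous. The Godunov flux
\[
 G_h(p,s)=\min_{[p,s]}g_h\quad\text{if }p\le s,\qquad G_h(p,s)=\max_{[s,p]}g_h\quad\text{if }p\ge s
\]
is continuous, non-decreasing in $p$ and non-increasing in $s$.

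A \emph{test function} is an $N$-tuple $\xi$ of non-negative functions in $C_c^\infty([0,\infty)^2)$ which have a common value $\xi(t,0)$ at the junction. It is \emph{interior} if it vanishes near $x=0$. We fix a smooth non-increasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set $\chi_\alpha(x)=\chi(x/\alpha)$.

\subsubsection{Entropy solutions on the roads and their traces}
For functions $u,v$ with initial data $u^0,v^0$, set
\[
 K(u,v;\xi)=\int_0^\infty\!\!\int_\Gamma\bigl\{|u-v|\,\xi_t+q(u,v)\,\xi_x\bigr\}\,dt+\int_\Gamma|u^0-v^0|\,\xi(0,\cdot).
\]
A function independent of $t$ is its own initial datum. We call a measurable $u$ with values in $[0,R]$ a \emph{road-wise entropy solution} if $K(u,k;\xi)\ge0$ for all $k\in[0,R]^N$ and all interior $\xi$. We use two classical facts about such solutions $u,v$. Both concern one road at a time.
\begin{itemize}
\item (Kruzhkov \cite{Kruzhkov}.) $K(u,v;\xi)\ge0$ for every interior $\xi$.
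\item (Panov \cite{Panov}.) Since $g_h$ is constant on no interval, $u_h$ has a strong trace $\gamma u_h\in L^\infty(\R_+;[0,R])$: for all $T>0$, $\frac1\alpha\int_0^T\!\int_0^\alpha|u_h(t,x)-\gamma u_h(t)|\,dx\,dt\to0$ as $\alpha\to0$.
\end{itemize}
As $\int_0^\infty\chi_\alpha'=-1$, the second fact gives, for every test function $\xi$,
\begin{equation}\label{eq:trace}
 \lim_{\alpha\to0}K(u,v;\xi\chi_\alpha)=-\int_0^\infty Q\bigl(\gamma u(t),\gamma v(t)\bigr)\,\xi(t,0)\,dt .
\end{equation}

\subsubsection{The linear heat equation}\label{ssec:Lions}
Let $V=\{v\in H^1(\R_+)^N:\ v_1(0)=\dots=v_N(0)\}$, so that $V\subset L^2(\Gamma)\subset V'$. The space $W_T=L^2(0,T;V)\cap H^1(0,T;V')$ embeds in $C([0,T];L^2(\Gamma))$, and $\frac{d}{dt}\|u\|_2^2=2\langle u_t,u\rangle$ for $u\in W_T$. By the theorem of J.-L.~Lions \cite[Theorem 10.9]{Brezis}, given $\eps>0$, $u^0\in L^2(\Gamma)$ and $b\in L^2((0,T)\times\Gamma)$, there is a unique $u\in W_T$ with $u(0)=u^0$ and
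\begin{equation}\label{eq:linear}
 \langle u_t,v\rangle=\int_\Gamma(b-\eps u_x)\,v_x\qquad\text{for all $v\in V$ and a.e.\ $t$.}
\end{equation}

\subsection{Admissible solutions and plan of the paper}
In our orientation, \cite[Definition 1.2]{ACD} takes the following form.

\begin{definition}\label{def:adm}
A road-wise entropy solution $u$ is \emph{admissible} if there is a measurable $p:\R_+\to[0,R]$ such that, for a.e.\ $t$,
\[
 g_h(\gamma u_h(t))=G_h(p(t),\gamma u_h(t))\quad\text{for all $h$},\qquad \sum_hG_h(p(t),\gamma u_h(t))=0.
\]
\end{definition}

Thus mass is conserved, and all roads take the same boundary datum $p$ in the sense of Bardos, LeRoux and N\'ed\'elec \cite{BLN,DL}.

Section~\ref{sec:germ} gives equivalent forms of this definition. In Section~\ref{sec:wp} we state the well-posedness theorem, prove uniqueness, and reduce existence to integrable data. Section~\ref{sec:visc} settles that case by proving that the viscous approximations converge.

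\section{The germ and the equivalent forms of admissibility}\label{sec:germ}

\subsection{Two properties of the vanishing viscosity germ}
The \emph{germ} $\germ$ is the set of $k\in[0,R]^N$ such that $\sum_hg_h(k_h)=0$ and, for some \emph{junction value} $p\in[0,R]$,
\[
 g_h(k_h)=G_h(p,k_h)\qquad\text{for all }h.
\]
Its subset $\germ^o$ is obtained by strengthening the last condition to
\begin{equation}\label{eq:strict}
 (k_h-p)\bigl(g_h(s)-g_h(k_h)\bigr)>0\qquad\text{for all $h$ and all }s\in I[p,k_h]\setminus\{k_h\},
\end{equation}
where $I[p,k_h]$ is the closed interval with endpoints $p$ and $k_h$. These are the sets $\germ_{VV}$ and $\germ_{VV}^o$ of \cite{ACD}.

\begin{lemma}\label{lem:diss}
If $a,b\in\germ$, then $Q(a,b)\le0$.
\end{lemma}

\begin{proof}
Let $p,p'$ be junction values of $a,b$. Since $Q$ is symmetric, we may assume $p\ge p'$. Then, for every $h$,
\[
 q_h(a_h,b_h)\le g_h(a_h)-g_h(b_h).
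\]
Indeed, equality holds if $a_h\ge b_h$. If $a_h<b_h$, then $g_h(a_h)=G_h(p,a_h)\ge G_h(p',b_h)=g_h(b_h)$, so the left side is non-positive and the right side is non-negative. The right sides sum to zero.
\end{proof}

Now let $a\in[0,R]^N$ be arbitrary. As $G_h(0,a_h)\le g_h(0)=0=g_h(R)\le G_h(R,a_h)$, the continuous non-decreasing function $p\mapsto\sum_hG_h(p,a_h)$ has a smallest zero $P(a)$ in $[0,R]$. The map $P$ is Borel, because $\{P\le p\}=\{a:\sum_hG_h(p,a_h)\ge0\}$ is closed.

\begin{lemma}\label{lem:test}
For every $a\in[0,R]^N$ there is $k\in\germ^o$ such that
\begin{equation}\label{eq:identity}
 Q(a,k)=\sum_h\bigl|g_h(a_h)-G_h(P(a),a_h)\bigr| .
\end{equation}
\end{lemma}

\begin{proof}
Put $p=P(a)$. Let $k_h$ be the point of $I[p,a_h]$ \emph{closest to $p$} at which $g_h$ takes the value $G_h(p,a_h)$. Then $\sum_hg_h(k_h)=0$. If $p\le a_h$, then $k_h$ is the first minimum point of $g_h$ in $[p,a_h]$. Hence $g_h>g_h(k_h)$ on $[p,k_h)$, and $q_h(a_h,k_h)=g_h(a_h)-g_h(k_h)\ge0$. If $p>a_h$, then $k_h$ is the last maximum point in $[a_h,p]$. Hence $g_h<g_h(k_h)$ on $(k_h,p]$, and $q_h(a_h,k_h)=g_h(k_h)-g_h(a_h)\ge0$. This proves \eqref{eq:strict} and \eqref{eq:identity}.
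\end{proof}

\subsection{Traces and adapted entropies}

\begin{theorem}\label{thm:equiv}
For a road-wise entropy solution $u$, the following are equivalent:
\begin{itemize}
\item[(i)] $u$ is admissible;
\item[(ii)] $\gamma u(t)\in\germ$ for a.e.\ $t$;
\item[(iii)] $K(u,v;\xi)\ge0$ for every admissible solution $v$ and every test function $\xi$;
\item[(iv)] $K(u,k;\theta\chi_\alpha)\ge0$ for all $k\in\germ^o$, $\alpha>0$ and $0\le\theta=\theta(t)\in C_c^\infty((0,\infty))$.
\end{itemize}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) holds by the definition of $\germ$.

(ii)$\Rightarrow$(iii). The test function $\xi(1-\chi_\alpha)$ is interior, so $K(u,v;\xi)\ge K(u,v;\xi\chi_\alpha)$. Let $\alpha\to0$ and use \eqref{eq:trace} and Lemma~\ref{lem:diss}.

(iii)$\Rightarrow$(iv). Every $k\in\germ$ is an admissible solution.

(iv)$\Rightarrow$(i). By \eqref{eq:trace}, $\int_0^\infty Q(\gamma u,k)\,\theta\,dt\le0$. Hence, if $t>0$ is a Lebesgue point of $\gamma u$, then $Q(\gamma u(t),k)\le0$ for all $k\in\germ^o$. Apply Lemma~\ref{lem:test} to $a=\gamma u(t)$. All the terms in \eqref{eq:identity} vanish, so Definition~\ref{def:adm} holds with $p(t)=P(\gamma u(t))$.
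\end{proof}

Condition (ii) defines the $\germ_{VV}$-entropy solutions of \cite{ACD}. The adapted entropy solutions of \cite{ACD} are defined by $K(u,k;\xi)\ge0$ for all $k\in\germ$ (or only $k\in\germ^o$), with $\xi$ induced by a non-negative function in $C_c^\infty((0,\infty)\times\R)$ of the original variables. This follows from (iii) and implies (iv). So all these notions coincide.

\section{Well-posedness in the class of admissible solutions}\label{sec:wp}

Our main object is the following result, which contains \cite[Theorem 3.1]{ACD}. Let $X=C([0,\infty);L^1_{loc}(\Gamma))$, with uniform convergence on bounded time intervals.

\begin{theorem}\label{thm:main}
Assume \textbf{\textup{(H)}}. For every $u^0\in L^\infty(\Gamma)$ with values in $[0,R]$ there is exactly one admissible solution $u$, and it belongs to $X$. If $u,v$ are the admissible solutions with data $u^0,v^0$, then for all $M>0$ and $0\le t<M/L$
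\begin{equation}\label{eq:contraction}
 \sum_h\int_0^{M-Lt}|u_h(t,x)-v_h(t,x)|\,dx\le\sum_h\int_0^M|u^0_h(x)-v^0_h(x)|\,dx .
\end{equation}
In particular, $\|u(t)-v(t)\|_1\le\|u^0-v^0\|_1$ for all $t\ge0$.
\end{theorem}

\subsection{Uniqueness and stability}\label{ssec:uniq}
Let $u,v$ be admissible. In Theorem~\ref{thm:equiv}(iii) take $\xi=\theta(t)\psi(x+Lt)$, where $\theta,\psi\in C_c^\infty([0,\infty))$ are non-negative and $\psi'\le0$. Since $|q(u,v)|\le L|u-v|$, the terms containing $\psi'$ have a non-positive sum. Therefore
\[
 -\int_0^\infty\theta'(t)\int_\Gamma|u-v|\,\psi(x+Lt)\,dt\le\theta(0)\int_\Gamma|u^0-v^0|\,\psi .
\]
Letting $\psi\to\mathbf 1_{[0,M]}$ and then $\theta\to\mathbf 1_{[0,t]}$ gives \eqref{eq:contraction} for a.e.\ $t$, and hence uniqueness. The solutions constructed below lie in $X$, so \eqref{eq:contraction} will hold for every $t$. The last assertion of the theorem follows as $M\to\infty$.

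\subsection{Reduction of existence to integrable data}
For integrable data, Theorem~\ref{thm:vv} below provides an admissible solution in $X$. Given a general $u^0$, let $u^\ell$ be that solution for the datum $u^0\mathbf 1_{\{x<\ell\}}$. By \eqref{eq:contraction}, $u^{\ell'}=u^\ell$ on $\{x+Lt<\ell\}$ whenever $\ell'>\ell$. So there is $u\in X$ which agrees with $u^\ell$ on this set for every $\ell$. The road-wise entropy inequalities and condition (ii) are local, hence $u$ is admissible.

\section{Viscous approximations converge to the admissible solution}\label{sec:visc}

Extend $g_h$ by zero outside $[0,R]$, let $\eps>0$, and write $J[u]=g(u)-\eps u_x$ for the total flux. A \emph{viscous solution} is a function $u$ which lies in $W_T$ for every $T$ and satisfies
\begin{equation}\label{eq:visc}
 \langle u_t,v\rangle=\int_\Gamma J[u]\,v_x\qquad\text{for all $v\in V$ and a.e.\ $t$.}
\end{equation}
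This is the weak form of the problem studied in \cite{CG,ACD}:
\[
 u_t+g(u)_x=\eps u_{xx},\qquad u_1(t,0)=\dots=u_N(t,0),\qquad \sum_hJ_h[u](t,0)=0 .
\]
The solutions considered there have finite energy, so they satisfy \eqref{eq:visc}.

Every $u^0\in L^2(\Gamma)$ is the datum of exactly one viscous solution. Indeed, for $z\in C([0,T];L^2(\Gamma))$ let $Sz$ solve \eqref{eq:linear} with $b=g(z)$. For $w=Sz-S\hat z$ we have
\[
 \frac{d}{dt}\|w\|_2^2=2\int_\Gamma\bigl(g(z)-g(\hat z)-\eps w_x\bigr)w_x\le\frac{L^2}{2\eps}\|z-\hat z\|_2^2 .
\]
So $S$ is a strict contraction for $T=\eps/L^2$, and we iterate in time.

\subsection{Kato's inequality and the a priori estimates}
We say that $w_t+F_x=r$ holds \emph{across the junction} if $w(t)$ is continuous at the junction for a.e.\ $t$, and $\frac{d}{dt}\int_\Gamma wv=\int_\Gamma(Fv_x+rv)$ for all $v\in V$ with bounded support. Below, $\eta(s)$ is either $|s|$ or $|s|+s$, and $\eta'(s)$ is accordingly $\sign s$ or $\sign s+1$.

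\begin{lemma}\label{lem:kato}
Let $w\in C([0,\infty);L^2_{loc}(\Gamma))$ and $w_x,F,r\in L^2_{loc}([0,\infty)\times\Gamma)$. Assume that $w_t+F_x=r$ in distributions on each open road, and that $|F+\eps w_x|\le L|w|$. Then, for all $T>0$ and all interior test functions $\xi$,
\begin{equation}\label{eq:kato}
 \Bigl[\int_\Gamma\eta(w)\,\xi\Bigr]_{t=0}^{t=T}\le\int_0^T\!\!\int_\Gamma\bigl\{\eta(w)\,\xi_t+\eta'(w)(F\xi_x+r\xi)\bigr\}\,dt .
\end{equation}
If the equation holds across the junction, then \eqref{eq:kato} holds for all test functions. If in addition $F\in L^2((0,T)\times\Gamma)$, then
\begin{equation}\label{eq:global}
 \int_\Gamma\eta(w(T))\le\int_\Gamma\eta(w(0))+\int_0^T\!\!\int_\Gamma|\eta'(w)\,r|\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_\delta$ be obtained from $\eta$ by replacing $|s|$ with $\sqrt{s^2+\delta^2}$. Test the equation with $\eta_\delta'(w)\xi$, which in both cases lies in $V$ for a.e.\ $t$; the chain rule in $t$ is justified by first mollifying the equation in time. We get \eqref{eq:kato} for $\eta_\delta$, as an equality, with the additional integrand $\eta_\delta''(w)Fw_x\xi$ on the right. Since $0\le s^2\eta_\delta''(s)\le\delta$,
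\[
 \eta_\delta''(w)Fw_x\le\eta_\delta''(w)\bigl(L|w||w_x|-\eps w_x^2\bigr)\le\frac{L^2}{4\eps}\,w^2\eta_\delta''(w)\le\frac{L^2\delta}{4\eps}.
\]
Letting $\delta\to0$ proves \eqref{eq:kato}. For \eqref{eq:global}, take $\xi=\chi_\alpha$ on $[0,T]$ and let $\alpha\to\infty$, noting that $\|\chi_\alpha'\|_2\to0$.
\end{proof}

The condition $|F+\eps w_x|\le L|w|$ holds whenever $w=u-z$ and $F=J[u]-J[z]$. All our applications are of this form, and only $z$ changes. Let $D$ be the set of functions in $L^1(\Gamma)$ with values in $[0,R]$, and let $D_0=D\cap C_c^\infty((0,\infty))^N$. Then $D\subset L^2(\Gamma)$, and $D_0$ is $L^1$-dense in $D$.

\begin{lemma}\label{lem:est}
Let $u,v$ be viscous solutions with data $u^0,v^0\in D$. Then
\begin{equation}\label{eq:est1}
 0\le u\le R,\qquad \|u(t)-v(t)\|_1\le\|u^0-v^0\|_1 .
\end{equation}
Assume moreover that $u^0\in D_0$ and $\eps\le1$, and put $C=L\|u^0_x\|_1+\|u^0_{xx}\|_1$. Then for all $t\ge0$, $\tau,y>0$ and $0\le\zeta\in C_c^\infty((0,\infty))$,
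\begin{gather}
 \|u(t+\tau)-u(t)\|_1\le C\tau,\label{eq:est2}\\
 \int_\Gamma|u(t,\cdot+y)-u(t,\cdot)|\,\zeta\le\bigl(\|\zeta\|_\infty\|u^0_x\|_1+Ct\|\zeta'\|_\infty\bigr)\,y.\label{eq:est3}
\end{gather}
\end{lemma}

\begin{proof}
Note that $J[0]=J[R]=0$. Inequality \eqref{eq:global}, with $r=0$ and $\eta(s)=|s|+s$, applied to $w=u-R$ and to $w=0-u$ gives $0\le u\le R$. From now on $\eta(s)=|s|$. The choice $w=u-v$ completes the proof of \eqref{eq:est1}.

Next take $w=u-u^0$. Since $J[u^0]$ vanishes near $x=0$, the equation holds across the junction with $r=-J[u^0]_x$, and $\|r\|_1\le C$. So \eqref{eq:global} gives $\|u(\tau)-u^0\|_1\le C\tau$. Applying \eqref{eq:est1} to $u$ and $u(\cdot+\tau)$ gives \eqref{eq:est2}.

By \eqref{eq:visc} and \eqref{eq:est2}, $\bigl|\frac1\tau\int_t^{t+\tau}\!\int_\Gamma J[u]\,\varphi_x\bigr|\le C\|\varphi\|_\infty$ for all $\varphi\in V$. Hence at every Lebesgue point of $t\mapsto J[u](t)\in L^2(\Gamma)$, the total variations of $J[u](t)$ on the $N$ roads sum to at most $C$. Finally, take $w=u-z$ with $z(t,x)=u(t,x+y)$. Then $r=0$, $\|w(0)\|_1\le y\|u^0_x\|_1$, and $\|F(t)\|_1\le Cy$ for a.e.\ $t$. Inequality \eqref{eq:kato}, with an interior test function equal to $\zeta(x)$ up to time $t$, yields \eqref{eq:est3}.
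\end{proof}

\subsection{Passage to the limit}

\begin{theorem}\label{thm:vv}
Assume \textbf{\textup{(H)}}. Let $u^{0,\eps},u^0\in D$ with $u^{0,\eps}\to u^0$ in $L^1(\Gamma)$, and let $u^\eps$ be the viscous solution with datum $u^{0,\eps}$. Then there is an admissible solution $u\in X$ with datum $u^0$, and $u^\eps\to u$ in $X$ as $\eps\to0$.
\end{theorem}

\begin{proof}
Fix any sequence $\eps\to0$. By the uniqueness proved in \S\ref{ssec:uniq}, it suffices to find a subsequence along which $u^\eps$ converges in $X$ to an admissible solution with datum $u^0$.

\smallskip\noindent$\bullet$ \emph{Compactness.}
Given $\delta>0$, choose $v^0\in D_0$ with $\|u^0-v^0\|_1<\delta$. By Lemma~\ref{lem:est} and the theorems of Kolmogorov--Riesz and Arzel\`a--Ascoli, the viscous solutions $v^\eps$, $\eps\le1$, with datum $v^0$ form a precompact subset of $X$. (Near the junction we only use $0\le v^\eps\le R$.) By \eqref{eq:est1}, $\sup_t\|u^\eps(t)-v^\eps(t)\|_1<\delta$ for all but finitely many terms of the sequence. Thus $(u^\eps)$ is totally bounded in $X$, and a subsequence converges to some $u\in X$ with values in $[0,R]$.

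\smallskip\noindent$\bullet$ \emph{Profiles.}
Let $k\in\germ^o$, let $p$ be as in \eqref{eq:strict}, and solve on $\R_+$
\[
 \phi_h'=g_h(\phi_h)-g_h(k_h),\qquad\phi_h(0)=p .
\]
The vector field is Lipschitz, vanishes at $k_h$, and points towards $k_h$ on the rest of $I[p,k_h]$. So $\phi_h$ stays in this interval and tends to $k_h$ at infinity. The function $k^\eps(x)=\phi(x/\eps)$ is continuous at the junction, tends boundedly to $k$ for $x>0$, and satisfies $J[k^\eps]=g(k)$. In particular, $\int_\Gamma J[k^\eps]\,v_x=-v(0)\sum_hg_h(k_h)=0$ for all $v\in V$ with bounded support.

\smallskip\noindent$\bullet$ \emph{Admissibility.}
We may therefore apply \eqref{eq:kato} to $w=u^\eps-z$, with $\eta(s)=|s|$, $r=0$ and $T$ large, in each of two cases:
\begin{itemize}
\item[(a)] $z=k\in[0,R]^N$, and $\xi$ is interior;
\item[(b)] $z=k^\eps$ with $k\in\germ^o$, and $\xi=\theta\chi_\alpha$ is as in Theorem~\ref{thm:equiv}(iv).
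\end{itemize}
We have $\sign(w)F=q(u^\eps,z)-\eps|w|_x$. In both cases $\xi_x=0$ near the junction, so integration by parts gives
\[
 K(u^\eps,z;\xi)\ge-\eps\int_0^\infty\!\!\int_\Gamma|w|\,\xi_{xx}\,dt .
\]
Since $|w|\le R$, we obtain $K(u,k;\xi)\ge0$ in the limit. By (a), $u$ is a road-wise entropy solution with datum $u^0$. By (b) and Theorem~\ref{thm:equiv}, it is admissible.
\end{proof}

This also completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
As $0\le u^\eps\le R$, the whole family converges in $L^p_{loc}(\R_+\times\Gamma)$ for every $p<\infty$, and every sequence $\eps\to0$ has a subsequence converging almost everywhere. This is the conclusion of \cite[Theorem 4.1]{ACD}, whose proof also yields almost everywhere convergence in this sense. The bounds assumed there on the derivatives of $u^{0,\eps}$ are not needed.
\end{remark}

\end{document}
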